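\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{Closed Homomorphisms of Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Primary: 13D02. Secondary: 13D07, 13H10, 16E45.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Ker}{\opn{Ker}}
\newcommand{\ind}{\opn{ind}}
\newcommand{\depth}{\opn{depth}}
\newcommand{\codepth}{\opn{codepth}}
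\newcommand{\HH}{\opn{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathrm{L}}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\til}[1]{\tilde{#1}}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\begin{abstract}
A surjective homomorphism $R \to S$ of noetherian local rings is {\em closed}
if its acyclic closure is a minimal free resolution of $S$ over $R$. In their
2005 paper on Hochschild cohomology, Avramov and Iyengar introduced a sequence
of weaker conditions, called {\em $p$-closed}, and asked whether every
$2$-closed homomorphism is closed.

We show that the answer is negative. Our first main result is that {\em for
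every $p \geq 1$ there is a $p$-closed homomorphism of artinian rings that is
not $(p+1)$-closed}. Our second main result determines the targets for which
the answer is positive: {\em all $2$-closed homomorphisms onto $S$ are closed
if and only if $S$ is a complete intersection}.

Both results rest on a partial converse to the theorem of Avramov and
Rahbar-Rochandel that large homomorphisms are closed. For a closed homomorphism,
the kernel of the induced map of homotopy Lie algebras is concentrated in even
degrees, and its dimension is at most the codepth of $S$. There are no
restrictions on the characteristic.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\numberwithin{equation}{subsection}

\subsection{Background: Closed Homomorphisms}
All local rings in this paper are commutative and noetherian. Let
$\ph : R \to S$ be a surjective homomorphism of local rings, with residue field
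$k$.

Tate \cite{Ta} showed how to resolve the $R$-module $S$ by a DG ring
$G = R\bra{X}$, adjoining exterior and divided power variables one degree at a
time in order to kill homology. If the least possible number of variables is
used in each degree, then $G$ is called the {\em acyclic closure} of $\ph$.
This does not force $G$ to be minimal as a complex. When it is minimal, i.e.\
when the differential of $k \ot_R G$ is zero, the homomorphism $\ph$ is called
{\em closed}.

The basic example is $R \to k$, by the theorem of Gulliksen \cite{Gu} and
Schoeller \cite{Sc}. More generally, following Levin \cite{Le}, the homomorphism
$\ph$ is called {\em large} if the map $\Tor^R(k,k) \to \Tor^S(k,k)$ is
surjective. Avramov and Rahbar-Rochandel proved that large homomorphisms are
closed; see \cite[Theorem 2.5]{Le}. This applies to every homomorphism that has
a section, and in particular to the localizations of the multiplication map of
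an algebra of finite type over a field. In this way closed homomorphisms enter
the study of Hochschild homology.

Avramov and Iyengar \cite{AI} found that their criteria for smoothness need only
the first two stages of $G$. Let $G^{(p)} \subseteq G$ be the DG subring on the
variables of degree $\leq p$. They call $\ph$ {\em $p$-closed} if $G^{(p)}$ is a
minimal complex and the map
\[ k \ot_R G^{(p)} \to \Tor^R(k, S) \]
is injective in all degrees \cite[(1.4.1)]{AI}. Thus
\begin{equation} \label{eqn:chain}
\text{closed} \ \Rightarrow \ \cdots \ \Rightarrow \ 3\text{-closed}
\ \Rightarrow \ 2\text{-closed} \ \Rightarrow \ 1\text{-closed} .
\end{equation}
Their theorems on the vanishing of Tor and Ext are proved for $2$-closed
homomorphisms. They gave an example of a $1$-closed homomorphism that is not
$2$-closed, and left the following question open.

\begin{que}[{\cite[(1.5.3)]{AI}}] \label{que:AI}
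Is every $2$-closed homomorphism closed?
\end{que}

In this paper we answer Question \ref{que:AI}, separately for each local ring
$S$.

\subsection{The Defects of a Homomorphism}
The Yoneda algebra $\Ext_S(k,k)$ contains a graded Lie algebra $\pi^*(S)$, the
{\em homotopy Lie algebra} of $S$. Its definition is recalled in Section
\ref{sec:facts}. The {\em $i$-th defect} of $\ph$ is the number
\[ \delta_i(\ph) := \dim_k \Ker \bigl( \pi^i(S) \to \Ext^i_R(k,k) \bigr) . \]
The homomorphism $\ph$ is large precisely when all its defects are zero. Recall
that $\codepth S$ is the embedding dimension of $S$ minus its depth. We agree
that every $\ph$ is $0$-closed.

There are two technical results. The first one, which is Theorem
\ref{thm:defect} below, relates the defects to the conditions in
(\ref{eqn:chain}).

\begin{thm}[Bounds on Defects] \label{thm:intro-defect}
Let $\ph : R \to S$ be a $p$-closed homomorphism, for some $p \geq 0$.
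\begin{enumerate}
\item $\delta_i(\ph) = 0$ for every odd $i \leq p+1$.
\item $\sum_{i \leq p+1} \delta_i(\ph) \leq \codepth S$.
\item If $\delta_{p+2}(\ph) = 0$, then $\ph$ is $(p+1)$-closed.
\end{enumerate}
\end{thm}

So a closed homomorphism fails to be large by at most a finite amount, and this
amount is bounded in terms of $S$ alone. The second technical result, which is
Theorem \ref{thm:realize} below, produces homomorphisms whose defects begin as
late as we please.

\begin{thm}[Realization] \label{thm:intro-realize}
Let $S$ be a local ring, and let $p \geq 1$. There is a surjective homomorphism
of local rings $\ph : R \to S$ with these properties\textup{:}
\begin{enumerate}
\item The map $\Tor_i^R(k,k) \to \Tor_i^S(k,k)$ is surjective for
$i \leq p+1$.
\item The map $\Ext_S(k,k) \to \Ext_R(k,k)$ vanishes on
$[\pi^j(S), \pi^2(S)]$ for every $j \geq p$.
\end{enumerate}
\end{thm}

\subsection{The Answer to the Question}
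Our first main theorem says that none of the implications in (\ref{eqn:chain})
can be reversed. The case $p = 2$ gives a negative answer to Question
\ref{que:AI}.

\begin{thm}[Strictness] \label{thm:intro-strict}
Let $k$ be a field, and let $S := k[a,b,c] / (a,b,c)^2$. For every $p \geq 1$
there is an artinian local ring $R$, and a surjective homomorphism $R \to S$
that is $p$-closed but not $(p+1)$-closed.
\end{thm}

Our second main theorem shows that the failure occurs for every target that is
not a complete intersection, and for no other target.

\begin{thm}[Complete Intersection Criterion] \label{thm:intro-ci}
The following conditions on a local ring $S$ are equivalent.
\begin{enumerate}
\item[(i)] $S$ is a complete intersection.
\item[(ii)] Every $1$-closed homomorphism onto $S$ is closed.
\item[(iii)] Every $2$-closed homomorphism onto $S$ is closed.
\item[(iv)] For some $p \geq 1$, every $p$-closed homomorphism onto $S$ with
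nilpotent kernel is closed.
\end{enumerate}
\end{thm}

These two statements reappear, with their proofs, as Theorems \ref{thm:strict}
and \ref{thm:ci}. The same examples show that largeness cannot be tested in a
bounded range of degrees, unless the target is a complete intersection
(Corollary \ref{cor:large}).

\subsection{About the Proofs}
For Theorem \ref{thm:intro-defect} we extend $G = R\bra{X}$ to a resolution
$U = R\bra{X,Y}$ of $k$, where $Y$ is the set of variables in the acyclic closure
of $S \to k$. If $\ph$ is $p$-closed, then in low degrees the differential of
$k \ot_R U$ has a simple normal form: it matches some of the variables in $Y$
with some of the variables in $X$, and it vanishes on the others (Proposition
\ref{prop:normal}). The defects count the matched pairs. A product of more than
$\codepth S$ matched variables from $X$ is zero in $\Tor^R(k,S)$, and so are
their high divided powers (Lemma \ref{lem:nilpotent}). This gives the bounds.

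For Theorem \ref{thm:intro-realize} we first adjoin variables to $S$, to make
its depth at least $p$. Then we take a square-zero extension of $S$ by a
$k$-vector space $N$ that accounts for all of $\pi^2(S)$, and push it out along
an embedding $N \to M$. The depth allows us to choose this embedding so that it
is zero on $\Tor_j^S(-,k)$ for $j < p$, while $M/N$ has projective dimension at
most $p$. The first property lets us lift the beginning of the resolution of
$k$. The second property kills the brackets.

\subsection{Discussion of Earlier Work}
The closest earlier results are the theorem of Avramov and Rahbar-Rochandel and
the example \cite[(1.5.2)]{AI}, both mentioned above. The former is the special
case of Theorem \ref{thm:intro-defect}(3) in which all defects vanish. Closed
homomorphisms were studied further by DeBellevue and Pollitz \cite{DP}, and they
include the quasi-complete intersection homomorphisms of \cite{AHS}. For recent
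work on largeness and its variants see \cite{GT} and \cite{SW}. We know of no
earlier answer to Question \ref{que:AI}.

Several of our techniques are borrowed. The use of derivations to show that an
element is not a boundary is due to Gulliksen \cite{Gu}. Items (1) and (2) of
Theorem \ref{thm:intro-defect} are modeled on Avramov's results for flat local
extensions \cite{Av1}, and on the theorem of F\'elix and Halperin on rational
Gottlieb groups \cite{FH}. Squaring a lifted differential, to get an obstruction
to lifting, goes back to Eisenbud \cite{Ei} and to Auslander, Ding and Solberg
\cite{ADS}. The module $M$ is built from transposes of syzygies, in the manner of
Auslander and Bridger \cite{AB}.

The idea that a module of finite projective dimension can force brackets with
$\pi^2(S)$ to vanish in high degrees comes from Briggs's proof of Vasconcelos'
conjecture \cite{Br}. Like that proof, the proof of Theorem \ref{thm:intro-ci}
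ends with a theorem of Avramov and Halperin, quoted here as Theorem
\ref{thm:AH}. Theorem \ref{thm:intro-strict} does not depend on it.

\section{Some Facts on Tate Resolutions} \label{sec:facts}
\numberwithin{equation}{section}

This section fixes notation and collects known results. General references are
\cite{GL} and \cite[Sections 6, 7 and 10]{Av2}.

Complexes have lower indices, and their differentials $\pa$ have degree $-1$.
The derived category of a ring $S$ is $\DD(S)$. We use repeatedly that a
surjective quasi-isomorphism is surjective on cycles.

A {\em DG $\Gamma$-ring} is a nonnegatively graded, strictly graded-commutative
DG ring, with divided powers $a^{(j)}$ of the elements $a$ of positive even
degree, satisfying $\pa(a^{(j)}) = \pa(a) \, a^{(j-1)}$. We put $a^{(1)} := a$
also when $a$ has odd degree.

Let $Z = \coprod_{i \geq 1} Z_i$ be a graded set, with each $Z_i$ finite. We
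denote by $A\bra{Z}$ an extension of a DG $\Gamma$-ring $A$ by exterior
variables $Z_i$ for odd $i$, and by divided power variables $Z_i$ for even $i$.
A {\em Tate resolution} of a surjective homomorphism $R \to S$ of local rings is
a quasi-isomorphism $R\bra{Z} \to S$ extending it. It is an {\em acyclic
closure} if $\pa(Z_1)$ minimally generates the kernel, and $\pa(Z_{i+1})$
minimally generates $\HH_i(R\bra{Z_{\leq i}})$ for every $i \geq 1$. Acyclic
closures exist, and they are unique up to isomorphism.

\begin{dfn}
Let $B = k\bra{Z}$, where $k$ is a field. An element of $B$ is {\em
decomposable} if it is a linear combination of products of two elements of
positive degree, and of divided powers $a^{(j)}$ with $j \geq 2$. The quotient
of $B_{\geq 1}$ by the decomposable elements is denoted by $\ind(B)$. The image
in $\ind(B)$ of an element is its {\em linear part}.
\end{dfn}

The set $Z$ is a basis of $\ind(B)$. Any set of homogeneous elements whose linear
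parts form a basis of $\ind(B)$ is again a set of variables for $B$. If
$\pa(B_1) = 0$, as will always be the case, then $\pa$ takes decomposable
elements to decomposable elements.

\begin{thm} \label{thm:GS}
Let $R\bra{Z}$ be the acyclic closure of a surjective homomorphism $R \to S$ of
local rings with residue field $k$.
\begin{enumerate}
\item All boundaries of $k \ot_R R\bra{Z}$ are decomposable.
\item If $S = k$, then the differential of $k \ot_R R\bra{Z}$ is zero.
\end{enumerate}
\end{thm}

Item (1) restates the minimality in the choice of the variables, and item (2) is
the theorem of Gulliksen and Schoeller. For both see \cite[Section 6.3]{Av2}.

A {\em $\Gamma$-derivation} of $R\bra{Z}$ is a homogeneous $R$-linear graded
derivation $\theta$ satisfying $\theta(a^{(j)}) = \theta(a) \, a^{(j-1)}$. It is
determined by its values on $Z$, and these can be prescribed freely. If $\theta$
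commutes with $\pa$ in the graded sense, then it is a {\em chain
$\Gamma$-derivation}; it then takes boundaries to boundaries.

For $v \in Z$, let $D_v$ be the $\Gamma$-derivation of $k\bra{Z}$ that sends $v$
to $1$ and the other variables to $0$. Since $D_v(v^{(j)}) = v^{(j-1)}$, in any
characteristic we have
\begin{equation} \label{eqn:partial}
D_v(w) \neq 0 \quad \text{whenever the variable $v$ occurs in $w$.}
\end{equation}
Moreover, only variables that occur in $w$ can occur in $D_v(w)$.

\begin{lem}[Gulliksen] \label{lem:derivation}
Let $\ep : U = R\bra{Z} \to k$ be a Tate resolution of the residue field of $R$,
and let $A \subseteq U$ be a DG subring of the form $R\bra{Z'}$, with
$Z' \subseteq Z$. Let $\la : \ind(k \ot_R U)_n \to k$ be a linear functional that
vanishes on $Z'_n$ and on the linear parts of boundaries. Then there is a chain
$\Gamma$-derivation $\theta$ of $U$ of degree $-n$, vanishing on $A$, such that
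$\ep \circ \theta : U_n \to k$ is the map induced by $\la$.
\end{lem}

\begin{proof}
Set $\theta := 0$ on $Z'$ and on $Z_{<n}$. For the other $z \in Z_n$ let
$\theta(z) \in R$ be a lift of $\la(z)$. Suppose $\theta$ has been defined, as a
chain $\Gamma$-derivation, on the variables of degree $< i$, where $i > n$. Take
$z \in Z_i$ outside $Z'$. The element $\theta(\pa z)$ is a cycle, and it lies in
$\Ker(\ep)$; for $i = n+1$ this is the hypothesis on $\la$. As $\Ker(\ep)$ is
acyclic, we can choose $\theta(z)$ with
$\pa \theta(z) = (-1)^n \theta(\pa z)$.
\end{proof}

Now let $S$ be a local ring, and let $\ep : V = S\bra{Y} \to k$ be the acyclic
closure of its residue field. By Theorem \ref{thm:GS}(2) we have
$\Tor^S(k,k) = k\bra{Y}$ and $\Ext^i_S(k,k) = \Hom_S(V_i, k)$.

\begin{dfn}
Let $\pi_i(S) := \ind(k\bra{Y})_i$, and let
$\pi^i(S) \subseteq \Ext^i_S(k,k)$ be its dual. The graded vector space
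$\pi^*(S)$ is the {\em homotopy Lie algebra} of $S$.
\end{dfn}

The subspace $\pi^*(S)$ is closed under graded commutators, and under squares of
elements of odd degree. For a surjection $R \to S$, restriction of scalars
$\DD(S) \to \DD(R)$ gives an algebra homomorphism $\Ext_S(k,k) \to \Ext_R(k,k)$.
It is dual to the map $\Tor^R(k,k) \to \Tor^S(k,k)$, which respects products and
divided powers; so it takes $\pi^*(S)$ into $\pi^*(R)$. See
\cite[Section 10.2]{Av2}. If $S$ is a complete intersection, then $\pi^i(S) = 0$
for $i \geq 3$, by \cite{Ta}.

\begin{thm}[Avramov--Halperin] \label{thm:AH}
If the local ring $S$ is not a complete intersection, then there is an element
$z \in \pi^2(S)$ such that $[\pi^j(S), z] \neq 0$ for infinitely many $j$.
\end{thm}

This is \cite[Theorem C]{AH}, in the form given in \cite[2.1 and Theorem
2.2]{Br}. It is applied to a minimal Cohen presentation of $\widehat{S}$, whose
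homotopy Lie algebra is $\pi^{\geq 2}(S)$.

\begin{dfn} \label{dfn:defect}
Let $\ph : R \to S$ be a surjective homomorphism of local rings. For $i \geq 1$,
the {\em $i$-th defect} $\delta_i(\ph)$ is the dimension of the kernel of
$\pi^i(S) \to \Ext^i_R(k,k)$. Equivalently, it is the dimension of the cokernel
of the composition
\[ \Tor_i^R(k,k) \to \Tor_i^S(k,k) \to \pi_i(S) . \]
\end{dfn}

Since the map on Tor respects products and divided powers, $\ph$ is large if and
only if all its defects vanish.

\section{Nilpotence in the Tor Algebra} \label{sec:nilpotence}

In this section and the next one we use the following setup.

\begin{setup} \label{set:main}
We are given a surjective homomorphism $\ph : (R, \m) \to (S, \n)$ of local
rings with residue field $k$. We choose:
\begin{enumerate}
\item An acyclic closure $G = R\bra{X}$ of $\ph$.
\item An acyclic closure $V = S\bra{Y}$ of $S \to k$.
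\item An extension $U = G\bra{Y}$ such that $S \ot_G U = V$, and such that
$U \to V$ is a quasi-isomorphism.
\end{enumerate}
We write
\[ F := k \ot_R G = k\bra{X} \quad \subseteq \quad
W := k \ot_R U = k\bra{X, Y} . \]
\end{setup}

The extension in (3) is built by induction. Given a surjective
quasi-isomorphism $G\bra{Y_{<i}} \to S\bra{Y_{<i}}$, lift the cycles $\pa(Y_i)$
and adjoin $Y_i$. The map $G\bra{Y_{\leq i}} \to S\bra{Y_{\leq i}}$ is again a
quasi-isomorphism, since its source is a semi-free DG $G$-module.

Thus $U$ is a Tate resolution of $k$ over $R$. The maps $F \to W \to k \ot_S V$
induce in homology the canonical maps
\[ \Tor^R(k,S) \to \Tor^R(k,k) \to \Tor^S(k,k) . \]
The kernel of $W \to k \ot_S V$ is $F_{\geq 1} W$. By Theorem \ref{thm:GS}(2)
it contains all the boundaries of $W$. Hence the linear parts of these
boundaries lie in $\ind(F)$.

\begin{lem} \label{lem:closed}
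Let $p \geq 0$.
\begin{enumerate}
\item $\ph$ is $p$-closed if and only if $k\bra{X_{\leq p}}$ contains no nonzero
boundary of $F$. In that case $\pa(X_{\leq p+1}) = 0$ in $F$.
\item $\ph$ is closed if and only if it is $p$-closed for all $p$.
\end{enumerate}
\end{lem}

\begin{proof}
For degree reasons $\pa(X_{\leq p+1}) \subseteq k\bra{X_{\leq p}}$. So if this
subring contains no nonzero boundary, then $\pa(X_{\leq p+1}) = 0$ in $F$, and in
particular $G^{(p)}$ is minimal. The rest follows from the definitions, because
$\HH(F) = \Tor^R(k,S)$.
\end{proof}

\begin{lem} \label{lem:nilpotent}
Let $z_1, \ldots, z_r \in F$ be homogeneous cycles of positive degree that are
boundaries in $W$. Let $j_1, \ldots, j_r$ be positive integers, with $j_s = 1$
when $z_s$ has odd degree. If $j_1 + \cdots + j_r > \codepth S$, then
$z_1^{(j_1)} \cdots z_r^{(j_r)}$ is a boundary in $F$.
\end{lem}

\begin{proof}
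Step 1. Lift a minimal generating set of $\n$ to $\m$, and let $K'$ be the Koszul
complex over $R$ on these elements. Put $K := S \ot_R K'$ and
$\Lambda := k \ot_R K'$. The differential of $\Lambda$ is zero, $\HH_0(K) = k$,
and $\HH_i(K) = 0$ for $i > \codepth S$.

For $j \geq 1$ let $K_{[j]} \subseteq K$ be the subcomplex consisting of the
cycles of degree $j$ and all elements of degree $> j$. Then
$K_{[i]} K_{[j]} \subseteq K_{[i+j]}$, the map $K / K_{[1]} \to k$ is a
quasi-isomorphism, and $K_{[j]}$ is acyclic for $j > \codepth S$.

If $\ze \in U \ot_R K_{[1]}$ has even degree, then
$\ze^{(j)} \in U \ot_R K_{[j]}$. Indeed, by the formula for the divided powers of
a sum, it suffices to treat $\ze = u \ot \kappa$ with homogeneous factors, and
$j \geq 2$. If $\kappa$ has odd degree then so does $u$, and $\ze^{(j)} = 0$.
Otherwise $\ze^{(j)} = u^j \ot \kappa^{(j)}$, and $\kappa^{(j)}$ has degree at
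least $2j$.

\medskip \noindent
Step 2. Consider the surjective quasi-isomorphisms of DG $\Gamma$-rings
\[ F \ot_k \Lambda \xleftarrow{\ f \ } U \ot_R G \ot_R K'
\xrightarrow{\ g \ } U \ot_R K . \]
Let $z$ be one of the cycles $z_s$. We claim that there is a cycle $\xi$ in the
middle term with $f(\xi) = z \ot 1$ and $g(\xi) \in U \ot_R K_{[1]}$.

Lift $z$ to a cycle $\xi' \in U \ot_R G \subseteq U \ot_R U$. The
quasi-isomorphism $U \ot_R U \to k \ot_R U = W$ takes $\xi'$ to a boundary, so
$\xi'$ is a boundary in $U \ot_R U$. Therefore its image in $U \ot_R k$ is a
boundary. This is also the image of $g(\xi' \ot 1)$ under
$U \ot_R K \to U \ot_R k$. It follows that
\[ g(\xi' \ot 1) = \ze + \pa b \]
with $\ze \in U \ot_R K_{[1]}$ and $b \in U \ot_R K$. Lift $b$ to
$\til{b} \in U \ot_R G_0 \ot_R K'$. Then $f(\til{b}) \in k \ot_k \Lambda$, so
$f(\pa \til{b}) = 0$. The cycle $\xi := \xi' \ot 1 - \pa \til{b}$ has the
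required properties.

\medskip \noindent
Step 3. Choose such cycles $\xi_1, \ldots, \xi_r$, and let
$\omega := \xi_1^{(j_1)} \cdots \xi_r^{(j_r)}$. By Step 1 the cycle $g(\omega)$
lies in the acyclic complex $U \ot_R K_{[j_1 + \cdots + j_r]}$. So $\omega$ is a
boundary, and hence so is
$f(\omega) = z_1^{(j_1)} \cdots z_r^{(j_r)} \ot 1$. The complex $F$ is a direct
summand of $F \ot_k \Lambda$, and the lemma follows.
\end{proof}

\section{The Defects of a Partly Closed Homomorphism} \label{sec:defects}

We keep Setup \ref{set:main}. By a {\em change of variables} we mean a new choice
of variables $X \sqcup Y$ for $W$, such that $X$ is still a set of variables for
$F$. This does not affect the subrings $k\bra{X_{\leq i}}$, and $Y_i$ still maps
to a basis of $\pi_i(S)$.

A chain $\Gamma$-derivation of $U$ of degree $-i$ is said to be {\em dual} to a
variable $v \in X_i \sqcup Y_i$ if the induced derivation of $W$ sends $v$ to
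$1$, and the other variables of degree $i$ to $0$. On the subring
$k\bra{X_{\leq i}, Y_{\leq i}}$ it then agrees with $D_v$. By Lemma
\ref{lem:derivation}, every $v \in Y$ has a dual derivation that vanishes on $G$.

\begin{prop} \label{prop:normal}
Assume $\ph$ is $p$-closed, for some $p \geq 0$. After a change of variables,
there are partitions $X_i = X'_i \sqcup X''_i$ for $i \leq p+1$, and
$Y_i = Y'_i \sqcup Y''_i$ for $i \leq p+2$, such that the following hold in $W$.
\begin{enumerate}
\item $Y'_1 = \varnothing$, and $\pa$ maps $Y'_{i+1}$ bijectively onto $X'_i$ for
$1 \leq i \leq p+1$.
\item $\pa(Y''_i) = 0$ for $i \leq p+2$.
\item $X'_i = \varnothing$ for even $i \leq p$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Y''_1 := Y_1$. Let $1 \leq n \leq p+1$, and suppose that the variables
$X_{<n}$ and $Y_{\leq n}$ have been chosen and partitioned so that (1) and (2)
hold for them. We shall prove (3) for $i < n$, and then treat $X_n$ and
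$Y_{n+1}$.

\medskip \noindent
Step 1. Let $x \in X'_i$ with $i < n$. It is a cycle of $F$ and a boundary of
$W$. If $i$ were even, then by Lemma \ref{lem:nilpotent} the nonzero element
$x^{(j)} \in k\bra{X_{\leq p}}$ would be a boundary of $F$ for large $j$. This is
ruled out by Lemma \ref{lem:closed}. So $i$ is odd.

By Lemma \ref{lem:closed} we also have $\pa(X_{\leq n}) = 0$. Therefore the DG
subring $W^{(n)} := k\bra{X_{\leq n}, Y_{\leq n}}$ is a tensor product
\[ W^{(n)} = k\bra{X'_{<n}, Y'_{\leq n}} \ot_k H , \qquad
H := k\bra{X''_{<n}, X_n, Y''_{\leq n}} , \]
and the differential of $H$ is zero. The first factor is a tensor product of DG
rings $k\bra{x,y}$, with $x$ of odd degree and $\pa(y^{(j)}) = x \, y^{(j-1)}$.
Each of these has homology $k$. So the inclusion $H \to W^{(n)}$ is a
quasi-isomorphism.

\medskip \noindent
Step 2. Take $y \in Y_{n+1}$. The cycle $\pa y$ has degree $n$, so it lies in
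$W^{(n)}$. By Step 1 we can write $\pa y = h + \pa b$, with $h \in H$ and
$b \in W^{(n)}$. The element $b$ has degree $n+1$, so it is decomposable. We
replace $y$ by $y - b$, and now $\pa y = h$.

We claim that no variable from $Y$ occurs in $h$. Otherwise let $v$ be such a
variable of the largest degree, and let $\theta$ be a derivation dual to $v$ that
vanishes on $G$. Then $\theta(h) = D_v(h)$, which is a nonzero element of $H$ by
(\ref{eqn:partial}). On the other hand $\theta(h) = \pm \pa \theta(y)$, and
$\theta(y)$ lies in $W^{(n)}$, since its degree is at most $n$. This contradicts
Step 1. Doing this for all $y \in Y_{n+1}$, we get
\[ \pa(Y_{n+1}) \subseteq k\bra{X''_{<n}, X_n} . \]

\medskip \noindent
Step 3. We claim that $k\bra{X''_{<n}}$ contains no nonzero boundary of $W$. For
$i < n$, the linear parts of the boundaries of degree $i$ are spanned by $X'_i$;
this follows from (1), (2) and Theorem \ref{thm:GS}(1). So, by Lemma
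\ref{lem:derivation}, every variable in $X''_{<n}$ has a dual derivation.

Suppose $h \in k\bra{X''_{<n}}$ is a nonzero homogeneous boundary, of the least
possible degree. This degree is positive. Let $v$ be a variable of the largest
degree that occurs in $h$, and let $\theta$ be dual to $v$. Then
$\theta(h) = D_v(h)$ is a nonzero boundary of smaller degree, and it lies in
$k\bra{X''_{<n}}$. This contradiction proves the claim.

\medskip \noindent
Step 4. Choose a new basis $Y'_{n+1} \sqcup Y''_{n+1}$ of the vector space
$k Y_{n+1}$, such that $Y''_{n+1}$ is a basis of the kernel of $\pa$. By Steps 2
and 3, if $y \in k Y_{n+1}$ and $\pa y$ is decomposable, then $\pa y = 0$. So the
elements of $X'_n := \pa(Y'_{n+1}) \subseteq F_n$ have linearly independent
linear parts. We complete them to a new set of variables $X'_n \sqcup X''_n$ of
degree $n$ for $F$.
\end{proof}

\begin{lem} \label{lem:count}
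In the situation of Proposition \textup{\ref{prop:normal}}, let
$1 \leq i \leq p+1$. The linear parts of the boundaries in $W_i$ are spanned by
$X'_i$, and $\delta_{i+1}(\ph)$ is the cardinality of $X'_i$. Also
$\delta_1(\ph) = 0$.
\end{lem}

\begin{proof}
Write an element of $W_{i+1}$ as $w = y + x + b$, where $y \in k Y_{i+1}$,
$x \in k X_{i+1}$, and $b$ is decomposable. Both $\pa x$ and $\pa b$ are
decomposable, so $\pa w$ and $\pa y$ have the same linear part. This gives the
first assertion. It also shows that $y \in k Y''_{i+1}$ when $w$ is a cycle.
Conversely, the elements of $Y''_{i+1}$ are cycles. Thus the image of
$\Tor^R_{i+1}(k,k)$ in $\pi_{i+1}(S)$ is $k Y''_{i+1}$, and its codimension is the
cardinality of $Y'_{i+1}$. Finally, all elements of $Y_1$ are cycles of $W$.
\end{proof}

We can now prove the first technical result, Theorem \ref{thm:intro-defect} of
the Introduction.

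\begin{thm}[Bounds on Defects] \label{thm:defect}
Let $\ph : R \to S$ be a $p$-closed homomorphism, for some $p \geq 0$.
\begin{enumerate}
\item $\delta_i(\ph) = 0$ for every odd $i \leq p+1$.
\item $\sum_{i \leq p+1} \delta_i(\ph) \leq \codepth S$.
\item If $\delta_{p+2}(\ph) = 0$, then $\ph$ is $(p+1)$-closed.
\end{enumerate}
\end{thm}

\begin{proof}
Choose variables as in Proposition \ref{prop:normal}.

\medskip \noindent
(1) Combine Proposition \ref{prop:normal}(3) and Lemma \ref{lem:count}.

\medskip \noindent
(2) The sum is the cardinality of $X'_{\leq p}$. The product of these variables
is a nonzero element of $k\bra{X_{\leq p}}$, so it is not a boundary of $F$. By
Lemma \ref{lem:nilpotent} it has at most $\codepth S$ factors.

\medskip \noindent
(3) Fix $x \in X_{p+1}$. We will show that if $w \in k\bra{X_{\leq p+1}}$ is a
boundary of $F$, then so is $D_x(w)$. This is enough. Indeed, by
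(\ref{eqn:partial}), repeated use of the operators $D_x$ would turn a nonzero
boundary in $k\bra{X_{\leq p+1}}$ into a nonzero boundary in
$k\bra{X_{\leq p}}$, and there are none of those.

By Lemma \ref{lem:count}, all boundaries in $W_{p+1}$ are decomposable. So there
is a chain $\Gamma$-derivation $\theta$ of $U$ dual to $x$. It induces the chain
$\Gamma$-derivation $\theta \ot 1$ of $U \ot_R G$. Each variable
$v \in X_{\leq p+1}$ is a cycle of $F$, and we lift it, along the surjective
quasi-isomorphism $U \ot_R G \to F$, to a cycle $\xi_v$.

If $v$ has degree $\leq p$, then $(\theta \ot 1)(\xi_v) = 0$. If $v$ has degree
$p+1$, write
\[ \xi_v = u \ot 1 + 1 \ot g + \xi' , \qquad
u \in U_{p+1}, \ \ g \in G_{p+1}, \ \
\xi' \in U_{\geq 1} \ot_R G_{\geq 1} . \]
Then $g$ is a lift of $v$, and $(\theta \ot 1)(\xi_v) = \theta(u) \in R$. The
multiplication $U \ot_R G \to U$ takes $\xi_v$ to a cycle of positive degree,
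which must be a boundary. Applying $\theta$ to it, we get
$\theta(u) + \theta(g) \in \pa(U_1) = \m$. So in all cases
\begin{equation} \label{eqn:minus}
(\theta \ot 1)(\xi_v) \equiv - D_x(v) \pmod{\m} .
\end{equation}

Let $B$ be the free $\Gamma$-ring over $R$ on the graded set $X_{\leq p+1}$,
without a differential. Let $\sigma : B \to U \ot_R G$ be the homomorphism of
$\Gamma$-rings that sends $v$ to $\xi_v$. Its image consists of cycles, and its
composition with $U \ot_R G \to F$ is reduction modulo $\m$. By
(\ref{eqn:minus}) there is a $\Gamma$-derivation $\til{D}$ of $B$, lifting
$-D_x$, such that $(\theta \ot 1) \circ \sigma = \sigma \circ \til{D}$.

Now let $w \in k\bra{X_{\leq p+1}}$ be a boundary of $F$, and lift it to
$\til{w} \in B$. The cycle $\sigma(\til{w})$ is a boundary, since
$U \ot_R G \to F$ is a quasi-isomorphism. Hence
$\sigma(\til{D} \til{w}) = (\theta \ot 1)(\sigma \til{w})$ is a boundary too.
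Its image in $F$ is $-D_x(w)$.
\end{proof}

\begin{cor} \label{cor:closed}
Let $\ph : R \to S$ be a surjective homomorphism of local rings.
\begin{enumerate}
\item If $\delta_i(\ph) = 0$ for all $i \leq p+1$, then $\ph$ is $p$-closed.
\item If $\ph$ is closed, then the kernel of $\pi^*(S) \to \pi^*(R)$ is
concentrated in even degrees, and its total dimension is at most $\codepth S$.
\item $\ph$ is closed if and only if, for some $p$, it is $p$-closed and
$\delta_i(\ph) = 0$ for all $i \geq p+2$.
\end{enumerate}
\end{cor}

\begin{proof}
Item (1), and the ``if'' part of item (3), follow from Theorem
\ref{thm:defect}(3) by induction. Item (2) follows from Theorem
\ref{thm:defect}(1,2), applied for all $p$; and it implies the ``only if'' part
of item (3).
\end{proof}

\begin{exa}
The bound in Corollary \ref{cor:closed}(2) is attained. Let $R$ be regular, and
let $S$ be its quotient by a regular sequence of length $c$ in $\m^2$. The
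acyclic closure of $\ph : R \to S$ is the Koszul complex, so $\ph$ is closed.
Here $\pi^2(R) = 0$, and $\delta_2(\ph) = c = \codepth S$.
\end{exa}

\section{Square-Zero Extensions and Brackets} \label{sec:extensions}

Here we construct the homomorphisms of Theorem \ref{thm:intro-realize}.
Throughout the section $(S, \n)$ is a local ring with residue field $k$, and
$\ep : V = S\bra{Y} \to k$ is the acyclic closure.

\begin{setup} \label{set:ext}
Write $\widehat{S} = Q / I$, where $(Q, \q)$ is a regular local ring and
$I \subseteq \q^2$. Let
\[ N := I / \q I \qquad \text{and} \qquad
E := S \times_{\widehat{S}} (Q / \q I) . \]
Thus $E$ is a local ring, $N$ is an ideal killed by its maximal ideal, and
$E / N = S$. Let $\til{V}$ be the graded free $E$-module on the monomials in $Y$,
and let $\til{\pa}$ be an $E$-linear endomorphism of $\til{V}$ of degree $-1$
lifting $\pa$. We choose it to satisfy the Leibniz rule on products of two
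variables from $Y_1$.

The map $\til{\pa}^2$ vanishes on $N \til{V}$, and takes values in
$N \til{V} = N \ot_S V$. It commutes with $\til{\pa}$, so it induces a chain map
\[ o : V \to N \ot_S V \]
of degree $-2$. We also view $o$ as a morphism $k \to (N \lot_S k)[2]$ in
$\DD(S)$.
\end{setup}

Let $\mu : k \lot_S k \to k$ be the multiplication morphism. It is represented by
the product $V \ot_S V \to V$, and also by $1 \ot \ep : k \ot_S V \to k$.

\begin{lem} \label{lem:pi2}
For every $z \in \pi^2(S)$ there is a linear functional $\la : N \to k$ such that
$z = \mu \circ (\la \ot 1) \circ o$.
\end{lem}

\begin{proof}
We must show that $o : V_2 \to N \ot_S V_0 = N$ induces a bijection
$\pi_2(S) \to N$. It vanishes on products of two variables from $Y_1$, by the
choice of $\til{\pa}$. The DG ring $K := S\bra{Y_1}$ is the Koszul complex on a
minimal generating set of $\n$, and the classes of the cycles $\pa(Y_2)$ are a
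basis of $\HH_1(K)$. The standard isomorphism
\[ \HH_1(K) \cong \Tor_1^Q(k, \widehat{S}) \cong I / \q I \]
is computed by lifting a cycle to the Koszul complex of $Q$ and applying the
differential. So it sends the class of $\pa y$, for $y \in Y_2$, to $o(y)$.
\end{proof}

\begin{lem} \label{lem:bracket}
Let $z$ and $\la$ be as in Lemma \textup{\ref{lem:pi2}}, and let
$a \in \pi^j(S)$. Consider the element $a \circ \la \in \Ext^j_S(N,k)$. Then
\[ [a, z] = \mu \circ \bigl( (a \circ \la) \ot 1 \bigr) \circ o \]
in $\Ext^{j+2}_S(k,k)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:derivation}, the class $a$ is represented by a chain
$\Gamma$-derivation $\theta$ of $V$. The Leibniz rule for $\theta$ says that
\begin{equation} \label{eqn:leibniz}
\mu \circ (a \ot 1) + \mu \circ (1 \ot a) = a \circ \mu .
\end{equation}

Lift $\theta$ to an $E$-linear endomorphism $\til{\theta}$ of $\til{V}$. The map
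$s := \til{\pa} \til{\theta} - (-1)^j \til{\theta} \til{\pa}$ takes values in
$N \til{V}$, so it induces a map $V \to N \ot_S V$. We have
\[ \til{\pa}^2 \til{\theta} - \til{\theta} \til{\pa}^2
= \til{\pa} s + (-1)^j s \til{\pa} . \]
Hence $o \circ \theta$ is homotopic to $(1 \ot \theta) \circ o$. Writing
$o_\la := (\la \ot 1) \circ o$, we get
$o_\la \circ a = (1 \ot a) \circ o_\la$ in $\DD(S)$. Together with
(\ref{eqn:leibniz}) this gives
\[ \mu \circ (a \ot 1) \circ o_\la
= a \circ \mu \circ o_\la - \mu \circ o_\la \circ a
= a \circ z - z \circ a . \qedhere \]
\end{proof}

\begin{lem} \label{lem:module}
Assume $\depth S \geq p \geq 1$. There is a finitely generated $S$-module $M$,
and a homomorphism $\iota : N \to M$, such that\textup{:}
\begin{enumerate}
\item $\Tor_j^S(N,k) \to \Tor_j^S(M,k)$ is zero for $j < p$.
\item $\Ext^j_S(M,k) \to \Ext^j_S(N,k)$ is surjective for $j \geq p$.
\end{enumerate}
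\end{lem}

\begin{proof}
Write $(-)^* := \Hom_S(-,S)$, and let $0 \leq j < p$. Since $\Ext^i_S(k,S) = 0$
for $i \leq j$, the sequence
\[ 0 \to V_0^* \to \cdots \to V_j^* \to V_{j+1}^* \]
is exact. Let $B_j \subseteq V_{j+1}^*$ be the image of the last map. Then
$V_{j+1}^* / B_j$ has projective dimension at most $j + 1 \leq p$. For any
$S$-module $L$, the cycles in $L \ot_S V_j = \Hom_S(V_j^*, L)$ are the same as the
homomorphisms $B_j \to L$. The boundaries are those homomorphisms that extend to
$V_{j+1}^*$.

Choose finitely many cycles $\ze_s : B_{j_s} \to N$, with $j_s < p$, whose
classes span $\Tor^S_{<p}(N,k)$. Put $B := \bigoplus_s B_{j_s}$ and
$P := \bigoplus_s V_{j_s+1}^*$. Let $M$ be the pushout of the inclusion $B \to P$
and of the map $(\ze_s) : B \to N$. There is an exact sequence
\[ 0 \to N \xrightarrow{\ \iota \ } M \to P / B \to 0 . \]
Each $\iota \circ \ze_s$ extends to $V_{j_s+1}^*$, and this gives (1). Item (2)
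holds because $\Ext^{j+1}_S(P/B, k) = 0$ for $j \geq p$.
\end{proof}

The second technical result, Theorem \ref{thm:intro-realize} of the Introduction,
comes next.

\begin{thm}[Realization] \label{thm:realize}
Let $S$ be a local ring, and let $p \geq 1$. There is a surjective homomorphism
of local rings $\ph : R \to S$ with these properties\textup{:}
\begin{enumerate}
\item The map $\Tor_i^R(k,k) \to \Tor_i^S(k,k)$ is surjective for
$i \leq p+1$.
\item The map $\Ext_S(k,k) \to \Ext_R(k,k)$ vanishes on
$[\pi^j(S), \pi^2(S)]$ for every $j \geq p$.
\end{enumerate}
\end{thm}

\begin{proof}
Step 1. Let $S' := S[[t_1, \ldots, t_p]]$. The surjection $S' \to S$ sending each
$t_i$ to $0$ has a section, so it is large. The induced map on Ext takes
$[\pi^j(S), \pi^2(S)]$ into $[\pi^j(S'), \pi^2(S')]$. Therefore, if $R \to S'$ has
the two properties, then so does the composition $R \to S$. Replacing $S$ by
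$S'$, we may assume that $\depth S \geq p$.

Take $E$ as in Setup \ref{set:ext}, and $\iota : N \to M$ as in Lemma
\ref{lem:module}. Let $E \ltimes M$ be the trivial extension ring, and define
\[ R := (E \ltimes M) \, / \, \{ (n, -\iota(n)) \mid n \in N \} . \]
This is a local ring, finite over $E$. It contains $M$ as an ideal of square
zero, and $R / M = S$. The graded free $R$-module $\til{V}_R := R \ot_E \til{V}$
inherits the endomorphism $\til{\pa}$. Here $\til{\pa}^2$ takes values in
$M \til{V}_R = M \ot_S V$, and it induces the chain map
\[ o_M := (\iota \ot 1) \circ o : V \to M \ot_S V . \]
Choose a free resolution $U \to k$ over $R$, and an $R$-linear chain map
$g : U \to V$ lifting the identity of $k$.

\medskip \noindent
Step 2. We prove (1). Computing with minimal free resolutions of $N$ and $M$, we
see that the morphism $\iota \ot 1 : N \lot_S k \to M \lot_S k$ in $\DD(S)$ is
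isomorphic to the direct sum of the shifted maps
$\Tor_j^S(N,k)[j] \to \Tor_j^S(M,k)[j]$. By Lemma \ref{lem:module}(1), it factors
through a complex with homology only in degrees $\geq p$. So it factors, in
$\DD(S)$, through the subcomplex $T \subseteq M \ot_S V$ consisting of the cycles
of degree $p$ and all elements of degree $> p$.

Since $V$ is a bounded below complex of free modules, $o_M$ is homotopic to a
chain map with values in $T$. Such a map vanishes on $V_{\leq p+1}$, as its
degree is $-2$. Thus there is an $S$-linear map $h : V \to M \ot_S V$ of degree
$-1$, such that $o_M = \pa h + h \pa$ on $V_{\leq p+1}$. View $h$ as an
endomorphism of $\til{V}_R$. Because $M^2 = 0$ we have $h^2 = 0$, and so
\[ (\til{\pa} - h)^2 = o_M - \pa h - h \pa = 0 \]
in degrees $\leq p+1$. We obtain a complex $L$ of free $R$-modules with
$S \ot_R L = V_{\leq p+1}$.

Lift the augmentation $L \to k$ to a chain map $f : L \to U$. The chain map
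$V_{\leq p+1} = S \ot_R L \to V$ induced by $g \circ f$ commutes with the
augmentations, so it is homotopic to the inclusion. The differentials of
$k \ot_R L$ and $k \ot_S V$ are zero. Hence, for $i \leq p+1$, the composition
\[ k \ot_R L_i \to \Tor_i^R(k,k) \to \Tor_i^S(k,k) = k \ot_S V_i \]
is bijective.

\medskip \noindent
Step 3. We claim that $o_M$ becomes zero in $\DD(R)$. Lift $g$ to a homomorphism
of graded $R$-modules $\til{g} : U \to \til{V}_R$. The map
$\eta := \til{\pa} \til{g} - \til{g} \pa$ takes values in
$M \til{V}_R = M \ot_S V$, and
\[ \pa \eta + \eta \pa = \til{\pa}^2 \til{g} = o_M \circ g . \]
So $o_M \circ g$ is null-homotopic. As $g$ is a quasi-isomorphism, the claim
follows.

\medskip \noindent
Step 4. We prove (2). Let $z \in \pi^2(S)$, and let $a \in \pi^j(S)$ with
$j \geq p$. Take $\la$ as in Lemma \ref{lem:pi2}. By Lemma \ref{lem:module}(2)
there is $\beta \in \Ext^j_S(M,k)$ with $a \circ \la = \beta \circ \iota$. Lemma
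\ref{lem:bracket} now gives
\[ [a, z] = \mu \circ (\beta \ot 1) \circ o_M \]
in $\DD(S)$. By Step 3, this composition becomes zero in $\DD(R)$.
\end{proof}

The last lemma of this section, a standard consequence of the Artin--Rees Lemma,
will let us make the kernel nilpotent.

\begin{lem} \label{lem:AR}
Let $R \to S$ be a surjective homomorphism of local rings with kernel $\fa$, and
put $R_w := R / \fa^w$. Suppose $\alpha \in \Ext^n_S(k,k)$, with $n \geq 2$, maps
to zero in $\Ext^n_R(k,k)$. Then it maps to zero in $\Ext^n_{R_w}(k,k)$ for all
large $w$.
\end{lem}

\begin{proof}
Let $U \to k$ be a resolution by finitely generated free $R$-modules, and let
$C_w := \Ker(R_w \ot_R U \to k)$. Then $\HH_0(C_w) = 0$, and
$\HH_i(C_w) = \HH_i(R_w \ot_R U)$ for $i \geq 1$. Given $v$ and $i \geq 1$, the
Artin--Rees Lemma gives
$\fa^w U_{i-1} \cap \pa(U_i) \subseteq \fa^v \pa(U_i)$ for large $w$. For such $w$
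the map $\HH_i(C_w) \to \HH_i(C_v)$ is zero.

Let $\gamma_w : k \to C_w[1]$ be the connecting morphism in $\DD(R_w)$. By
adjunction, the hypothesis says that the composition of $S \ot_R U \to k$ with
$\alpha$ is zero. So $\alpha = \beta[1] \circ \gamma_1$ for some
$\beta : C_1 \to k[n-1]$ in $\DD(S)$. In $\DD(R_w)$ the morphism $\gamma_1$
factors through $\gamma_w$. It remains to show that the composition of
$C_w \to C_1$ with $\beta$ is zero for large $w$.

Let $\bar{C}_w$ be the truncation of $C_w$ that keeps the homology in degrees
$\leq n-1$. Then $\beta$ factors through $\bar{C}_1$. For large $w$ the morphism
$\bar{C}_w \to \bar{C}_1$ is a composition of $n-1$ morphisms that are zero in
homology, between complexes whose homology lies in degrees $1, \ldots, n-1$.
Such a composition is zero in $\DD(R_w)$, as one sees by induction on $n$, using
truncation triangles.
\end{proof}

\section{Partly Closed Homomorphisms that are not Closed} \label{sec:main}

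We now combine the results of Sections \ref{sec:defects} and
\ref{sec:extensions}.

\begin{prop} \label{prop:combine}
Let $S$ be a local ring, and let $1 \leq p \leq q$. Assume that
\[ \sum_{j = p}^{q} \dim_k \, [\pi^j(S), \pi^2(S)] > \codepth S . \]
Then there is a surjective homomorphism of local rings $R \to S$, with nilpotent
kernel, that is $p$-closed but not $(q+1)$-closed.
\end{prop}

\begin{proof}
Take $R \to S$ from Theorem \ref{thm:realize}, with kernel $\fa$. By Lemma
\ref{lem:AR} we can choose $w$ such that the finite dimensional spaces
$[\pi^j(S), \pi^2(S)]$, for $p \leq j \leq q$, map to zero in
$\Ext_{R / \fa^w}(k,k)$. Let $\ph : R / \fa^w \to S$ be the induced
homomorphism. Then $\sum_{i \leq q+2} \delta_i(\ph) > \codepth S$. By Theorem
\ref{thm:defect}(2), $\ph$ is not $(q+1)$-closed.

The map $\Tor^R(k,k) \to \Tor^S(k,k)$ factors through
$\Tor^{R / \fa^w}(k,k)$. Hence $\delta_i(\ph) = 0$ for $i \leq p+1$. By Corollary
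\ref{cor:closed}(1), $\ph$ is $p$-closed.
\end{proof}

We come to the first main theorem, stated in the Introduction as Theorem
\ref{thm:intro-strict}.

\begin{thm}[Strictness] \label{thm:strict}
Let $k$ be a field, and let $S := k[a,b,c] / (a,b,c)^2$. For every $p \geq 1$
there is an artinian local ring $R$, and a surjective homomorphism $R \to S$
that is $p$-closed but not $(p+1)$-closed.
\end{thm}

\begin{proof}
The maximal ideal of $S$ has square zero. Hence $\Ext_S(k,k)$ is the free
associative algebra on a basis $\xi_1, \xi_2, \xi_3$ of $\pi^1(S)$. For
$i \neq j$ and $n \geq 0$ let
\[ u_{ij}(n) := (\opn{ad} \xi_i)^n (\xi_j) \in \pi^{n+1}(S) . \]
This element is nonzero, because the word $\xi_i^n \xi_j$ has coefficient $1$ in
it. It has degree $n$ in $\xi_i$ and degree $1$ in $\xi_j$. As $p + 1 \geq 2$, the
six elements $u_{ij}(p+1)$ have distinct multidegrees, so they are linearly
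independent.

The element $\xi_i$ is odd, so $\xi_i^2 \in \pi^2(S)$ and
$(\opn{ad} \xi_i)^2 = \opn{ad}(\xi_i^2)$. Therefore
\[ u_{ij}(p+1) = [\xi_i^2, u_{ij}(p-1)] \in [\pi^p(S), \pi^2(S)] . \]
So this space has dimension at least $6$, whereas $\codepth S = 3$. Now apply
Proposition \ref{prop:combine} with $q = p$. The ring $R$ is artinian, since $S$
is artinian and the kernel is nilpotent.
\end{proof}

The second main theorem is Theorem \ref{thm:intro-ci} of the Introduction.

\begin{thm}[Complete Intersection Criterion] \label{thm:ci}
The following conditions on a local ring $S$ are equivalent.
\begin{enumerate}
\item[(i)] $S$ is a complete intersection.
\item[(ii)] Every $1$-closed homomorphism onto $S$ is closed.
\item[(iii)] Every $2$-closed homomorphism onto $S$ is closed.
\item[(iv)] For some $p \geq 1$, every $p$-closed homomorphism onto $S$ with
nilpotent kernel is closed.
\end{enumerate}
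\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): We have $\pi^i(S) = 0$ for $i \geq 3$. So
$\delta_i(\ph) = 0$ for $i \geq 3$ and every $\ph$ with target $S$. Apply
Corollary \ref{cor:closed}(3) with $p = 1$.

\medskip \noindent
(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv): These are clear from
(\ref{eqn:chain}).

\medskip \noindent
(iv) $\Rightarrow$ (i): Suppose $S$ is not a complete intersection, and take any
$p \geq 1$. By Theorem \ref{thm:AH}, the hypothesis of Proposition
\ref{prop:combine} holds for large $q$. We get a $p$-closed homomorphism onto $S$,
with nilpotent kernel, that is not closed.
\end{proof}

We finish with two consequences for large homomorphisms.

\begin{cor} \label{cor:large}
A local ring $S$ is a complete intersection if and only if there is an integer
$n$ with the following property\textup{:} every surjective homomorphism of local
rings $R \to S$, for which $\Tor_i^R(k,k) \to \Tor_i^S(k,k)$ is surjective in the
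range $i \leq n$, is large.
\end{cor}

\begin{proof}
If $S$ is a complete intersection we can take $n = 2$, because the higher defects
vanish. If it is not, then by Theorem \ref{thm:AH} the homomorphism of Theorem
\ref{thm:realize} has a nonzero defect, whatever $p$ is.
\end{proof}

\begin{cor}
Let $(S, \n)$ be a local ring with $\n^2 = 0$ and embedding dimension at least
$2$. A surjective homomorphism of local rings $R \to S$ is closed if and only if
it is large.
\end{cor}

\begin{proof}
Large homomorphisms are always closed. If $R \to S$ is closed, then by Corollary
\ref{cor:closed}(2) the kernel of $\pi^*(S) \to \pi^*(R)$ is a Lie ideal
concentrated in even degrees. So it commutes with $\pi^1(S)$. But $\Ext_S(k,k)$ is
the free associative algebra on $\pi^1(S)$, and its center is $k$. Thus the kernel
is zero.
\end{proof}

\end{document}
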